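\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\epsilon}
\renewcommand{\dim}{\textnormal{dim}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\subhead}[1]{\medskip\noindent\emph{#1}}

\title{One Nap Suffices: Fault-Tolerant, Short, Thin and Lanky\\ Spanners without Net Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Li and Ning proved that doubling metrics have $k$-fault-tolerant
$(1+\eps)$-spanners with maximum degree $O(k^2)$, hop-diameter $O(\log n)$ and
lightness $O(k^3\log n)$. Their proof and its later simplifications start from a
net tree, reduce its degree, and add shortcuts to it.

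We give a short proof from first principles that uses no net tree. Each point
reads three numbers off a farthest-first ordering, and these specify at most two
intervals of distance scales at which the point is \emph{awake}. Two points are
joined if they are awake at a common scale and are close relative to that scale.
This one rule gives stretch, fault tolerance, degree and lightness, and a
shortcut path takes care of the hop-diameter. The argument even yields maximum
degree $O(k)$ and lightness $O(k^2\log n)$.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space with $n$ points. We consider graphs on $X$ in which
an edge $\{x,y\}$ has length $d(x,y)$. Such a graph $H$ is a
\emph{$k$-vertex-fault-tolerant $t$-spanner}, or $(k,t)$-VFTS, if for every set
$S$ of at most $k$ failed points, any two points $x,y\notin S$ are connected in
$H\setminus S$ by a path of length at most $t\cdot d(x,y)$. It has
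\emph{hop-diameter} at most $h$ if, for all $S$, $x$ and $y$, this path can be chosen
with at most $h$ edges. Its \emph{lightness} is its total edge length $w(H)$
divided by that of a minimum spanning tree, $w(\MST)$. The \emph{doubling
dimension} $\dim$ of $X$ is the least number such that, for every $r$, each ball
of radius $r$ is covered by at most $2^{\dim}$ balls of radius $r/2$.

\head{Our Contributions.}
We give a simpler proof of the main theorem of Chan, Li and Ning~\cite{CLN}. It
saves a factor of $k$ in both their degree bound and their lightness bound.

\begin{theorem}[Small Degree, Hop-Diameter and Lightness]\label{thm:main}
For every $n$-point metric space, every constant $0<\eps<1$ and every
$1\le k\le n-2$, there is a $(k,1+\eps)$-VFTS that has maximum degree
$\eps^{-O(\dim)}\cdot k$, hop-diameter $O(\log n)$ and lightness
$\eps^{-O(\dim)}\cdot k^2\log n$.
\end{theorem}

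The bounds themselves are known~\cite{Sol14}; what we contribute is the construction and
its analysis. The proof invokes no earlier theorem on spanners, nets or trees.

\subhead{Research Background.}
Arya et al.~\cite{ADMSS} conjectured that Euclidean spanners can combine constant
degree with logarithmic hop-diameter and lightness. Elkin and Solomon~\cite{ES}
proved this for all doubling metrics. The fault-tolerant version in~\cite{CLN}
uses $k+1$ net trees with cross edges, reassigns the representatives of their
nodes, shortcuts their low subtrees, and finally replaces stars by
fault-tolerant single-sink spanners.

The shortest earlier proof that we know is Solomon's~\cite{Sol12}, which gives
degree $O(k^2)$ and lightness $O(k^2\log n)$; the papers \cite{CLN} and
\cite{Sol12} were later merged into~\cite{CLNS}. Solomon's argument takes two
theorems as given: the bounded-degree tree-like spanner of Gottlieb and
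Roditty~\cite{GR}, and the shortcutting theorem for arbitrary trees of Solomon
and Elkin~\cite{SE}. We need neither. Degree $O(k)$ was first reached for doubling metrics
in~\cite{Sol14}, by a procedure that appoints and re-appoints surrogates for the
net-tree nodes, level by level, according to their accumulated degrees. That
paper also obtains lightness $O(k^2+k\log n)$ and optimal construction time,
which we do not recover. Le, Solomon and Than~\cite{LST} obtain degree $O(k)$ and
lightness $O(k^2)$ when the hop-diameter is unrestricted.

\head{Our Techniques.}
We keep the shape of the spanner paths in~\cite{GGN,CGMZ}: climb from both ends
through geometrically growing scales, and cross by one edge. To follow such a path,
it is enough that each functioning point has a functioning stand-in nearby at each scale.
We find the stand-ins using the $(k+1)$-distance permutation of Buchet, Dornelas
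and Kerber~\cite{BDK}. They introduced this variant of the farthest-first
order~\cite{Gon} to sparsify \v{C}ech filtrations, and they too discard each
point beyond some scale.

\subhead{Lightness.}
A point \emph{dies} at the scale at which it sees $2(k+1)$ earlier points. The
living points are sparse at every scale, so a tour of $X$ bounds their number.
This bounds the weight.

\subhead{Maximum Degree.}
An early point lives long and could collect edges at many scales. As
in~\cite{CGMZ,GR,Sol14}, nearby points must take over its load. We arrange this
with a nap: a point goes to sleep once it sees $2(k+1)$ points of any kind, and
wakes up shortly before it sees $k+1$ earlier ones. Apart from $O(k)$ nearest
points and nearest predecessors, its neighbors then come from just three scales.
This rule and its analysis replace the degree reduction steps of the earlier proofs.

\subhead{Hop-Diameter.}
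As observed in~\cite{CLN}, only $O(\log n)$ scales matter, and the lower ones can
be bypassed by shortcuts. Our bypass is allowed a stretch as poor as $n^2$.
Hence it suffices to shortcut a \emph{path}, namely the leaf order of the
well-known $(n-1)$-approximation of a metric by an ultrametric
(see~\cite{HM}). The path shortcuts are a simple case of~\cite{SE}, and linking
groups of $k+1$ points by complete bipartite graphs is a device used in~\cite{CLN}. We
prove everything that we use.

\head{Future Direction.}
It would be interesting to know whether an equally explicit rule can attain the
lightness $O(k^2+k\log n)$ of~\cite{Sol14}.

\section{Preliminaries}

Write $\Delta$ for the diameter of $X$, so that $\Delta\le w(\MST)$, and
$B(x,r):=\{y\in X: d(x,y)\le r\}$. Repeated halving covers a ball of radius $R$ by
at most $(2R/r)^{\dim}$ balls of radius $r$, for $0<r\le R$. We fix
\[
K:=k+1,\qquad \gamma:=60/\eps,\qquad \Lambda:=(8\gamma^2)^{\dim}.
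\]
Since $\dim\ge1$ for any space with at least two points, both $\gamma$ and $\Lambda$ are
$\eps^{-O(\dim)}$. (As usual, this notation presumes that $\eps$ is bounded away
from $1$. Our bounds in terms of $\gamma$ and $\Lambda$ hold for all $0<\eps<1$.)

For $Y\subseteq X$, let $d_m(x,Y)$ be the least $r\ge0$ with $|B(x,r)\cap Y|\ge m$,
or $\infty$ if $|Y|<m$. Note that fewer than $m$ points of $Y$ are at distance
strictly less than $d_m(x,Y)$ from $x$.

\head{The Greedy Order~\cite{BDK}.}
List the points of $X$ one at a time. If $P$ is the set listed so far, list next a
point $x\notin P$ that maximizes $d_K(x,P)$, breaking ties arbitrarily. Let $P(x)$
be the set of \emph{predecessors} of $x$, that is, the points listed before it. Define
the following numbers in $(0,\infty]$:
\[
a(x):=d_{2K}(x,X),\qquad b(x):=d_K(x,P(x)),\qquad c(x):=d_{2K}(x,P(x)).
\]
Clearly $a(x)\le c(x)$ and $b(x)\le c(x)$. The greedy choice of $x$ means that
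\begin{equation}\label{eq:greedy}
d_K(y,P(x))\le b(x)\qquad\text{for every } y\notin P(x).
\end{equation}

\section{Points Taking a Nap: Achieving Small Degree and Lightness}\label{sec:nap}

\noindent\textbf{Alive vs Awake.}
A point $x$ is \emph{alive} at scale $t>0$ if $t<c(x)$, and \emph{dead} otherwise.
Let $L_t$ be the set of points alive at scale $t$. The point $x$ is \emph{awake}
at scale $t$ if
\[
t<a(x)\qquad\text{or}\qquad b(x)/20\le t<c(x).
\]
In either case it is alive at that scale.

\head{The Graph $H_1$.}
Join distinct points $x$ and $y$ if there is a scale $t>0$ at which both are awake
and $d(x,y)\le\gamma t$.

\medskip
The goal of this section is the following lemma.

\begin{lemma}\label{lem:H1}
The construction has the following properties.
\begin{enumerate}
\item If $|S|\le k$, $x\notin S$ and $t>0$, then some point of $B(x,5t)\setminus S$
is awake at both scales $t$ and $t/2$.
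\item The maximum degree of $H_1$ is at most $10\Lambda K$.
\item The lightness of $H_1$ is $O(\gamma\Lambda K^2\log n)$.
\end{enumerate}
\end{lemma}

We first show that the living points are neither too dense nor too sparse.

\begin{lemma}[Packing]\label{lem:pack}
A set of diameter at most $t$ contains at most $2K$ points of $L_t$.
\end{lemma}
\begin{proof}
Among any $2K+1$ points of the set, the last one has $2K$ predecessors within
distance $t$, and so it is dead at scale $t$.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
If $a(x)\le t$, then $B(x,5t)$ contains at least $2K$ points of $L_t$.
\end{lemma}
\begin{proof}
Here ``alive'' and ``dead'' refer to scale $t$. The ball $B(x,t)$ has at least $2K$
points, so we may assume that it contains a dead point $u$. Let $v$ be the first
dead point of $B(u,3t)$ in the greedy order.

Suppose $d(u,v)\le 2t$. Being dead, $v$ has $2K$ predecessors in
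$B(v,t)\subseteq B(u,3t)\subseteq B(x,5t)$. They are alive by the choice of $v$.

Suppose $d(u,v)>2t$. Then $B(u,t)$ and $B(v,t)$ are disjoint subsets of $B(x,5t)$.
Let $z$ be the first dead point of the whole space. All of $P(z)$ is alive, so
$u,v\notin P(z)$. Since $b(z)\le c(z)\le t$, inequality~\eqref{eq:greedy} shows that
each of the two balls contains $K$ points of $P(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H1}]
\emph{1. Stand-ins.} If $t<a(x)$, take $x$ itself. Otherwise Lemma~\ref{lem:cover}
gives $2K$ points of $L_t$ in $B(x,5t)$. Among the last $K$ of them, some point $z$
is not in $S$. The first $K$ precede $z$ and lie within distance $10t$ of it.
Hence $b(z)/20\le t/2<t<c(z)$, as required.

\subhead{2. Degree.}
Fix $x$, and write $a,b,c$ for $a(x),b(x),c(x)$. The sets
\[
U:=\{z\in X: d(x,z)<a\}\qquad\text{and}\qquad V:=\{z\in P(x): d(x,z)<c\}
\]
each have fewer than $2K$ points. For $0<s<\infty$ put
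$Y(s):=B(x,\gamma s)\cap L_{s/(2\gamma)}$, and put $Y(\infty):=\emptyset$. The ball
$B(x,\gamma s)$ is covered by at most $\Lambda$ balls of radius $s/(4\gamma)$, so
$|Y(s)|\le 2K\Lambda$ by Lemma~\ref{lem:pack}. It therefore suffices to show that
every neighbor $y$ of $x$ lies in
\[
U\cup V\cup Y(a)\cup Y(b)\cup Y(c).
\]
Let $t$ be a scale that produces the edge $\{x,y\}$. Then $d(x,y)\le\gamma t$ and
$y\in L_t$. Consequently $y\in Y(s)$ whenever $t\le s\le2\gamma t$.

Suppose $t<a$. If $a\le2\gamma t$, then $y\in Y(a)$. Otherwise $d(x,y)<a$, and $y\in U$.

Suppose instead $b/20\le t<c$. If $c\le2\gamma t$, then $y\in Y(c)$. Otherwise
\begin{equation}\label{eq:inside}
d(x,y)+b\;\le\;\gamma t+20t\;\le\;2\gamma t\;<\;c .
\end{equation}
If $y\in P(x)$, this gives $y\in V$. If $y\notin P(x)$, then by~\eqref{eq:greedy}
each of $B(x,b)$ and $B(y,b)$ contains $K$ points of $P(x)$, and
by~\eqref{eq:inside} all these points are in $V$. As $|V|<2K$, the two balls
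meet. Thus $d(x,y)\le2b\le\gamma b$. Also $c(y)>t\ge b/20\ge b/(2\gamma)$, so $y\in Y(b)$.

\subhead{3. Lightness.}
Let $M:=w(\MST)$. Walking around the $\MST$ gives a tour of $X$ of length $2M$. For
$t\le\Delta\le M$, cut the tour into $\lceil 2M/t\rceil\le3M/t$ pieces of length at
most $t$. Applying Lemma~\ref{lem:pack} to the points on each piece gives
$|L_t|\le 6KM/t$. Using $|L_t|\le n$ for $t\le\Delta/n$, we obtain
\[
\sum_{x\in X}\min\{c(x),\Delta\}=\int_0^\Delta|L_t|\,dt
\le\Delta+\int_{\Delta/n}^{\Delta}\frac{6KM}{t}\,dt\le(1+6K\ln n)\,M .
\]
There are at most $10\Lambda K$ edges at $x$, and each has length at most
$\gamma\min\{c(x),\Delta\}$. Summing over $x$ finishes the proof.
\end{proof}

\section{Achieving Small Hop-Diameter via a Single Path}\label{sec:hop}

A climb through all the scales in $H_1$ could take many hops. We bypass its lowest
part using a second graph, whose construction works in any metric.

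\begin{lemma}\label{lem:H2}
There is a graph $H_2$ on $X$ with maximum degree at most $4K$ and lightness at most
$2K$ that has the following property. If $|S|\le k$, $x,y\notin S$ and
$d(x,y)\le\Delta/n^2$, then $H_2\setminus S$ contains a path from $x$ to $y$ with
$O(\log n)$ edges and length at most $n^2\,d(x,y)$.
\end{lemma}

We lay the points out in a row and then add shortcuts along the row.

\begin{lemma}[A Row with Polynomial Distortion]\label{lem:row}
The points of $X$ can be arranged in a row so that $d(u,v)\le n\cdot d(x,y)$ whenever
$u$ and $v$ both lie between $x$ and $y$, inclusive.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Delete a longest edge of the $\MST$, say of length
$\lambda$. Arrange each of the two components inductively, and put one after the
other. If $x$ and $y$ are in the same component, so are $u$ and $v$, and
induction applies. Otherwise $d(x,y)\ge\lambda$ by the minimality of the tree,
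while $d(u,v)\le(n-1)\lambda$.
\end{proof}

\begin{lemma}[Shortcutting a Path]\label{lem:path}
There is a graph on $\{1,\dots,m\}$ of maximum degree at most $3$ in which any $i<j$ are
connected by an increasing path with $O(\log m)$ edges.
\end{lemma}
\begin{proof}
Take all edges $\{i,i+1\}$, and process the interval $[1,m]$ as follows. To process
a nonempty interval, join its two ends by a \emph{chord} if they are distinct.
Then split its interior as evenly as possible into two child intervals, and process
the nonempty ones. The recursion has at most $h:=1+\log_2m$ levels. Every vertex
is an end of exactly one processed interval, so its degree is at most $3$.

In the path $i,i+1,\dots,j$, replace each maximal processed interval contained in
$[i,j]$ by its chord. This removes the interior of every processed interval contained in
$[i,j]$. A remaining vertex other than $1$ and $m$ is an end of a child of some
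interval $J$, and is interior to $J$. So $J$ meets $[i,j]$ without being contained in
it, which forces $J$ to contain $i$ or $j$. Each level has at most two such
intervals, and hence at most $8h+2$ vertices remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H2}]
Cut the row of Lemma~\ref{lem:row} into $m$ consecutive blocks of $K$ points, of which
the last may be smaller. Put the graph of Lemma~\ref{lem:path} on the blocks. In
$H_2$, join two points if their blocks are equal or adjacent in this graph, and
their distance is at most $\Delta/n$. The degree is at most $4K$, so
$w(H_2)\le 2Kn\cdot\Delta/n\le2K\cdot w(\MST)$.

Now let $S,x,y$ be as in the statement, with $x$ to the left of $y$. Follow the
increasing path from the block of $x$ to the block of $y$; there are no intermediate
blocks if these two coincide. Each intermediate block has $k+1$ points, so we can pick
one outside $S$. Together with $x$ and $y$, the chosen points form a sequence of
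$O(\log n)$ distinct points, all lying between $x$ and $y$. By
Lemma~\ref{lem:row}, each step has length at most $n\cdot d(x,y)\le\Delta/n$, and
is therefore an edge of $H_2$. There are fewer than $n$ steps, which gives the length bound.
\end{proof}

\section{The $(k,1+\eps)$-VFTS: Climbing and Crossing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H:=H_1\cup H_2$. By Lemmas~\ref{lem:H1} and~\ref{lem:H2}, $H$ has maximum degree at
most $14\Lambda K$ and lightness $O(\gamma\Lambda K^2\log n)$. It remains to find the
spanner paths.

Fix $S$ with $|S|\le k$ and distinct points $x,y\notin S$. Put
\[
t_i:=2^{-i}\cdot\frac{\eps\, d(x,y)}{50},\qquad \ell:=\lceil2\log_2n\rceil .
\]
For $0\le i\le\ell$, Lemma~\ref{lem:H1}(1) provides points
$x_i\in B(x,5t_i)\setminus S$ and $y_i\in B(y,5t_i)\setminus S$ that are awake at
scales $t_i$ and $t_{i+1}$. Omitting any step between equal points, we take the route
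\[
x\leadsto x_\ell\to\dots\to x_1\to x_0\to y_0\to y_1\to\dots\to y_\ell\leadsto y .
\]

\subhead{Bypassing.} We have $d(x,x_\ell)\le5t_0/n^2\le\Delta/n^2$. By
Lemma~\ref{lem:H2}, a path in $H_2\setminus S$ with $O(\log n)$ edges and length at most $5t_0$
leads from $x$ to $x_\ell$.

\subhead{Climbing.} For $1\le i\le\ell$, both $x_i$ and $x_{i-1}$ are awake at scale
$t_i$, and $d(x_i,x_{i-1})\le15t_i\le\gamma t_i$. So these steps are edges of
$H_1$, and their total length is at most $15t_0$.

\subhead{Crossing.} Both $x_0$ and $y_0$ are awake at scale $t_0$, and
$d(x_0,y_0)\le d(x,y)+10t_0\le\gamma t_0$. So this step is an edge of $H_1$ too.

\medskip
The part from $y_0$ to $y$ is symmetric. The whole route avoids $S$, has $O(\log n)$
edges, and has length at most
\[
d(x,y)+10t_0+2\,(5t_0+15t_0)=d(x,y)+50t_0=(1+\eps)\,d(x,y). \qedhere
\]
\end{proof}

\end{document}
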